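# Exact Critical Scaling of a Dark-State Loss Transition in a Disordered and Dissipative Atomic Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze atoms that diffuse in a nominally dark state and are lost by scattering light from a pumping beam mixed with laser speckle. We prove that the surviving fraction $N(t)$ undergoes a sharp transition when the beam direction crosses the edge of the speckle aperture. Inside the aperture, $-\ln N=t^{1/2+o(1)}$ in three dimensions, a holographic law set by the surface count of optical modes. Outside it, $-\ln N$ is of order $t/\ln^2t$. At a small angle $\delta$ beyond the edge, the crossover time diverges as $\delta^{-4}$, and we obtain the leading asymptotics past the crossover with its exact constant. The critical amplitude is $\pi^4/4$, independent of both light intensities and of the aperture size. The transition persists in any bounded conservative disorder.

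---

Atoms that survive for a long time in a lossy random medium do so in its rarest regions, so their number measures how freely the medium can fluctuate. Monochromatic light is unusually rigid in this respect. Its number of independent modes in a region grows with the surface rather than the volume [1], and a finite aperture excludes some wave vectors entirely.

Zhao *et al.* [2] observed that atoms under weak dark-state cooling in speckle are lost either exponentially or as a power law, with an abrupt change at a pumping angle of $23\pm2^\circ$. They interpreted the change as the vanishing of an effective gauge-boson mass, and proposed a holographic relation between the loss exponent and the information content of the light. Those arguments are heuristic. They do not locate the transition or determine how the mass vanishes.

The established theory of survival in disorder covers other situations. Among Poisson traps in $d$ dimensions, $-\ln N$ is asymptotic to a multiple of $t^{d/(d+2)}$ [3,4], and a transition is known when a drift is added [5,6]. The related Lifshitz tails have been estimated for speckle without a coherent beam [7,8], and established for squared alloy potentials [9]. Closest in mechanism is the transition in zero-count probabilities of a Gaussian process at the edge of its spectrum [10], where the scaling in the transition window was left open. To our knowledge, none of this work gives an angle-tuned loss transition. Here we prove one in a minimal model and find its critical scaling exactly.

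An atom in a dark state still scatters light through a residual amplitude $u(x)$, such as the wrong-polarization component of the pump. We take this to be a plane wave plus speckle from the same laser [11],

$$u(x)=a\,e^{iq\cdot x}+E(x),\qquad E(x)=\int_A e^{i\xi\cdot x}\,W(d\xi),\qquad a\neq0 .$$

Here $x\in\mathbb R^d$ with $d=2$ or $3$, and $q$ lies on the unit sphere $\mathbb S$. The aperture $A\subset\mathbb S$ is a finite union of closed caps of positive radius. The noise $W$ is circular complex Gaussian white noise, whose intensity measure $\sigma$ has a density on $A$ bounded between two positive constants.

As in the long-time description of Ref. [2], we keep only populations. We take their motion to be diffusive:

$$\partial_t\rho=\nabla^2\rho-|u|^2\rho,\qquad \rho_0=1,\qquad N(t)=\langle\rho_t(0)\rangle=e^{-\Lambda(t)} . \tag{1}$$

Brackets denote the speckle average. Lengths are in units of $1/k$ and times in units of $1/Dk^2$, with $k$ the optical wave number and $D$ the diffusivity. The loss probability per scattering event is absorbed into $u$.

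The number of optical modes in a region of size $R$ grows as $R^\kappa$ with $\kappa=d-1$. We put

$$\gamma=\frac{\kappa}{\kappa+2},\qquad \alpha_c=\frac1{\kappa+2}.$$

Let $\delta$ be the angular distance from $q$ to $A$, and $\Delta$ the Euclidean distance from $q$ to the convex hull of $A$. Since $\Delta\ge1-\cos\delta$, both are positive exactly when $q\notin A$.

**Theorem 1 (the transition).** *As $t\to\infty$:*

*(a) If $q\in A$, or more generally if $\delta\le t^{-\alpha_c+o(1)}$, then $\Lambda(t)=t^{\gamma+o(1)}$.*

*(b) If $q\notin A$ is fixed, then*

$$\frac{\pi^4}{4}\Delta^2\le\liminf\frac{\Lambda(t)\ln^2t}{t}\le\limsup\frac{\Lambda(t)\ln^2t}{t}<\infty .$$

In three dimensions the exponent of $\Lambda$ therefore jumps from $1/2$ to $1$ at the aperture edge. The ratio $\Lambda\ln^2t/t$ plays the role of the mass in Ref. [2].

For the critical behavior, let $A$ be one cap of half-angle $\theta_c\le\pi/2$, and tilt the beam by $\theta=\theta_c+\delta$ from its axis. If that axis is the magnetic field direction, $\theta$ is the angle varied in Ref. [2].

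**Theorem 2 (exact critical scaling).** *Let $t\to\infty$ and $\delta\downarrow0$ with $\ln(1/\delta)/\ln t\to\alpha\in[0,\alpha_c)$. Then*

$$\Lambda(t)=(1+o(1))\,f(\alpha)\,\frac{\delta^2t}{\ln^2t},\qquad f(\alpha)=\frac{\pi^4}{4(1-\kappa\alpha)^2\sin^4\zeta_\alpha}, \tag{2}$$

*where $\zeta_\alpha\in(0,\pi/2]$ is the unique solution of*

$$\frac{2\zeta_\alpha+\sin2\zeta_\alpha}{\pi}=\frac{1-(\kappa+2)\alpha}{1-\kappa\alpha}. \tag{3}$$

*In particular $f(0)=\pi^4/4$, and both limits in Theorem 1(b) equal $(1+o(1))\,\pi^4\delta^2/4$ as $\delta\downarrow0$.*

The mass thus opens quadratically, and the two laws cross at a time of order $\delta^{-(\kappa+2)+o(1)}$. The function $f$ does not depend on $a$, $\sigma$ or $\theta_c$. The information exponent $\kappa$ is its only parameter.

These results have a simple physical picture; the proofs are in the Methods. Confining an atom to a dark cavity of size $R$ costs $t/R^2$ in $\Lambda$. Emptying the cavity of speckle costs about $R^\kappa$. When $q\in A$, the speckle can cancel the beam at a comparable cost, and balancing the two terms gives $t^\gamma$.

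When $q\notin A$, cancellation requires the speckle to oscillate at a wave vector it does not contain. Such superoscillation is known to be exponentially expensive [12]. We determine the rate using Carleman's quenching function [13] and a matching potential-theoretic bound. Near the edge, a dark slab of half-width $R$ requires an intensity of about $e^{\pi\delta R}$ outside it. This is affordable up to $R\simeq\ln t/(\pi\delta)$, and the escape rate $\pi^2/4R^2$ then gives the amplitude $\pi^4/4$.

Two further results connect the model to the conservative disorder and the power laws of Ref. [2].

**Proposition 3.** *Replace $\nabla^2\rho$ in (1) by $\nabla\cdot[D(x)(\nabla\rho+\rho\nabla U)]$, and start from $\rho_0=e^{-U}$. Let $U$ and $\ln D$ be smooth, bounded by a deterministic constant, and jointly stationary with $|u|^2$, with arbitrary correlations. Then Theorem 1 holds with some positive constant in place of $\pi^4/4$.*

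**Proposition 4.** *In (1), let $E$ instead consist of $n$ plane waves with distinct directions and independent, nondegenerate, centered circular Gaussian amplitudes. If $q$ is one of these directions, $N(t)$ is of order $t^{-n}$. Otherwise $\Lambda(t)$ is of order $t$.*

For diffusing atoms, an asymptotic power law therefore appears when the number of modes is finite, and its exponent is that number. A continuous aperture gives a stretched exponential.

The scope of these statements should be clear. Our speckle is absorptive, whereas that of Ref. [2] is far detuned, and we do not derive the measured angle or power-law exponent. We omit coherent atomic motion and saturation of the scattering rate, and the asymptotics rely on very rare, intense Gaussian fluctuations. Within the model, we have not determined the subleading factors in Theorem 1(a), or the exact constant at a fixed nonzero $\delta$.

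In conclusion, an angle-tuned loss transition with holographic scaling on its massless side follows rigorously from diffusion in a Gaussian light field, without an analog gauge or gravitational description. Its location is fixed by the aperture, and its critical scaling is given in closed form by Eqs. (2) and (3).

## Methods

### Gaussian Averaging

We write $L=\ln t$. Positive constants $c,C$ may depend on $a$, $\sigma$ and auxiliary parameters, all of which are fixed before $t\to\infty$. The field $|u|^2$ is stationary, because $Ee^{-iq\cdot x}$ is.

Let $B_s$ be Brownian motion with generator $\nabla^2$, started at $0$, with expectation $\mathbb E$. The Feynman–Kac formula gives $\rho_t(0)=\mathbb E\exp(-\int_0^t|u(B_s)|^2ds)$.

For a finite measure $\mu$ of compact support, define $\mathcal T:L^2(\sigma)\to L^2(\mu)$ by $\mathcal T\phi(x)=\int e^{i\xi\cdot x}\phi\,d\sigma$. Put $T_\mu=\mathcal T^*\mathcal T$, which increases with $\mu$. The covariance of $E$ in $L^2(\mu)$ is $\mathcal T\mathcal T^*$. Diagonalizing it gives the standard identity

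$$\Big\langle e^{-\int|u|^2d\mu}\Big\rangle=\frac{e^{-P_\mu}}{\det(1+T_\mu)},\qquad P_\mu=\sup_{\phi\ne0}\frac{|(\phi,u_0)|^2}{\|\phi\|^2+\|\mathcal T^*\phi\|^2}, \tag{4}$$

where $u_0=ae^{iq\cdot x}$ and the supremum equals $(u_0,(1+\mathcal T\mathcal T^*)^{-1}u_0)$.

The function

$$g(\zeta)=\frac{2\zeta+\sin2\zeta}{\pi}$$

increases from $0$ to $1$ on $[0,\pi/2]$. For $0\le\alpha<\alpha_c$, set $m=[1-(\kappa+2)\alpha]/2>0$. Then $2m+\kappa\alpha=1-2\alpha$, and Eqs. (2) and (3) read

$$g(\zeta_\alpha)=\frac m{m+\alpha},\qquad r=\frac{2(m+\alpha)\sin^2\zeta_\alpha}{\pi},\qquad f(\alpha)=\frac{\pi^2}{4r^2}. \tag{5}$$

### Holographic Bound on Survival

We first show that, uniformly in $q$,

$$\Lambda(t)\ge c\,t^\gamma/L . \tag{6}$$

Let $\mu$ be the occupation measure of $B$ up to time $t$, and let $x'\in\mathbb R^\kappa$ denote the first $\kappa$ coordinates of $x$. Define

$$\tau(y)=\mu\{x:|x'-y|<1\},\qquad \mathcal V=\int_{\mathbb R^\kappa}(1-e^{-\tau(y)})\,dy\le\pi t .$$

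Then $\mathbb Ee^{-\mathcal V}$ is the averaged survival probability of $\kappa$-dimensional Brownian motion among unit-density Poisson traps, each killing at unit rate in a unit ball. By the Donsker–Varadhan theorem [3,4], $-t^{-\gamma}\ln\mathbb Ee^{-\mathcal V}$ tends to a positive constant.

Introduce the smaller measure

$$\tilde\mu(dx)=\frac1\pi\left[\int_{|y-x'|<1}\frac{1-e^{-\tau(y)}}{\tau(y)}\,dy\right]\mu(dx)\le\mu(dx).$$

It has total mass $\mathcal V/\pi$, and its projection gives mass at most $4$ to each unit ball. In particular $\operatorname{Tr}T_{\tilde\mu}=\sigma(A)\mathcal V/\pi$.

In $\operatorname{Tr}T_{\tilde\mu}^2=\iint|\hat{\tilde\mu}(\xi-\xi')|^2d\sigma\,d\sigma$, bound $\sigma$ by a multiple of surface measure. The Fourier transform of surface measure is $O((1+|x|)^{-\kappa/2})$, so

$$\operatorname{Tr}T_{\tilde\mu}^2\le C\iint\frac{d\tilde\mu(x_1)\,d\tilde\mu(x_2)}{(1+|x_1'-x_2'|)^\kappa}\le C\mathcal VL .$$

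The last step sums over dyadic shells. The projected mass within distance $s\ge1$ of any point is at most $C\min(s^\kappa,t)$.

For $0<s\le1$,

$$\ln\det(1+T_\mu)\ge s\operatorname{Tr}T_{\tilde\mu}-\tfrac12s^2\operatorname{Tr}T_{\tilde\mu}^2 .$$

Taking $s$ to be a small multiple of $1/L$ makes the right side at least $c\mathcal V/L$. Equation (4) and Jensen's inequality give $N\le\mathbb Ee^{-c\mathcal V/L}\le(\mathbb Ee^{-\mathcal V})^{c/L}$, which proves (6).

### Dark Cavities

Let $\Omega$ be a rectangular box inside the ball of radius $\ell\ge1$ about the origin. Write $\lambda_\Omega$ for the lowest Dirichlet eigenvalue of $-\nabla^2$ in $\Omega$. Call $G$ *admissible* if

$$G(\xi)=\int_\Omega e^{i\xi\cdot x}\,\nu(dx)$$

for a complex measure $\nu$ of total variation at most $1$. Let $\|G\|_\sigma$ be its norm in $L^2(\sigma)$, and $\|G\|_\infty$ its supremum on $A$.

**Lemma 1.** *If every admissible $G$ satisfies $|G(q)|\le X+Y\|G\|_\sigma$, then*

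$$\Lambda(t)\le t\lambda_\Omega+C\big[(\ell+L)^\kappa L+tX^2+Y^2\big].$$

*Proof.* Let $\varphi$ be the normalized Dirichlet ground state, so that $\varphi^2\le2^d/|\Omega|$. Let $\mathcal H=-\nabla^2+|u|^2$ with Dirichlet conditions on $\Omega$. Stationarity, positivity of the semigroup and Jensen's inequality give

$$|\Omega|N=\Big\langle\int_\Omega\rho_t\Big\rangle\ge\frac{|\Omega|}{2^d}\big\langle(\varphi,e^{-t\mathcal H}\varphi)\big\rangle\ge\frac{|\Omega|}{2^d}\,e^{-t\lambda_\Omega}\Big\langle e^{-\int|u|^2d\mu}\Big\rangle,$$

where $\mu$ is uniform on $\Omega$ with mass $2^dt$. We now apply (4).

In the supremum defining $P_\mu$, scale $\phi$ so that $\nu=\bar\phi\mu$ has total variation $1$. Then

$$\|\phi\|^2\ge(2^dt)^{-1},\qquad \|\mathcal T^*\phi\|=\|G\|_\sigma,\qquad |(\phi,u_0)|=|aG(q)| .$$

Cauchy–Schwarz gives $P_\mu\le|a|^2(2^dtX^2+Y^2)$.

For $x\in\Omega$, the Taylor polynomial of $e^{i\xi\cdot x}$ of degree $n=\lceil e^2\ell+L\rceil$ has error at most $1/t$ on $\mathbb S$. Let $\Pi$ project $L^2(\sigma)$ onto polynomials of degree at most $n$. Since they are restricted to a sphere, $\Pi$ has rank at most $Cn^\kappa$. Fischer's determinant inequality gives

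$$\ln\det(1+T_\mu)\le Cn^\kappa\ln(1+\operatorname{Tr}T_\mu)+\operatorname{Tr}[(1-\Pi)T_\mu]\le Cn^\kappa L+C/t .\qquad\square$$

**Lemma 2.** *Fix an integer $j\ge1$. For all sufficiently small $h$, every admissible $G$ and every $\xi\in\mathbb S$ within angular distance $h$ of $A$,*

$$|G(\xi)|\le C_j\big[h^{-\kappa/2}\|G\|_\sigma+(h\ell)^j\big].$$

*Proof.* In normal coordinates about $\xi$, the ball of radius $3h$ contains a ball of radius $h/2$ lying in $A$. On the larger ball, $G$ differs from its Taylor polynomial $p$ of degree $j-1$ by at most $C_j(h\ell)^j$. Equivalence of norms on polynomials of bounded degree, after scaling, bounds $|p(0)|$ by $C_jh^{-\kappa/2}$ times the $L^2$ norm of $p$ on the smaller ball. $\square$

*Proof of Theorem 1(a).* Take a cube of side $t^{\alpha_c-2\varepsilon}$, with $h=t^{-\alpha_c+\varepsilon}$ and $j\varepsilon\ge1$. Lemma 2 applies at $\xi=q$ and gives $X\le C/t$ and $Y^2\le Ct^\gamma$. Lemma 1 gives $\Lambda\le Ct^{\gamma+4\varepsilon}$ for every small $\varepsilon>0$. Together with (6), this proves the claim.

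*Proof of the upper bound in Theorem 1(b).* Take a cube of half-side $R=c_0L$. Parametrize a great circle through $q$ and the center of one cap by $\xi(w)=q\cos w+v\sin w$. Some closed interval $I\subset(0,4)$ of positive length is mapped into $A$.

The function $G(\xi(w))$ is entire and bounded by $e^{C_1R}$ on $|w|\le4$. Apply the two-constants theorem [14] to this disc slit along $I$. It gives $|G(q)|\le e^{C_1R}\|G\|_\infty^\omega$, where $\omega\in(0,1)$ is the harmonic measure of $I$ seen from $0$.

Choose $c_0=\omega/(8C_1)$. Treating the cases $\|G\|_\infty\le t^{-1/4}$ and $\|G\|_\infty>t^{-1/4}$ separately, we obtain

$$|G(q)|\le t^{-\omega/8}+t^{1/4}\|G\|_\infty .$$

Lemma 2 with $h=t^{-1/8}$ and $j=8$ yields $X\le Ct^{-\omega/8}$ and $Y^2\le Ct^{3/4}$. Lemma 1 then gives $\Lambda\le Ct/L^2$.

### Absorbing Walls

We next show that no larger cavity can contribute. On the upper half-plane define Carleman's function [13] and its truncated transform,

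$$\psi(z)=\exp\Big(i\eta\log\frac{1+z}{1-z}\Big),\qquad K(p)=\int_{-1}^1e^{ipz}\psi(z)\,dz .$$

We have $|\psi|=e^{-\eta\vartheta(z)}$, where $\pi-\vartheta(z)$ is the angle that $[-1,1]$ subtends at $z$. Thus $|\psi|=1$ on $(-1,1)$, and $|\psi|=e^{-\pi\eta}$ on the rest of the real axis.

**Lemma 3.** *Fix $\zeta\in(0,\pi/2]$. For large $\eta$,*

$$\sup_{p\ge0}|K(p)|\le C\eta\,e^{-\pi\eta},\qquad |K(-2\eta\sin^2\zeta)|\ge c\,\eta^{-1/2}e^{-\pi\eta(1-g(\zeta))}.$$

*Proof.* For $p\ge0$, deform the path to run from $-1$ to $-\eta$, along the upper semicircle to $\eta$, and back to $1$. On this path $\vartheta\ge\pi-C/\eta$ and $|e^{ipz}|\le1$, which gives the first bound.

For the second, write the integrand as $e^{\eta\Phi}$, where

$$\Phi(z)=i\log\frac{1+z}{1-z}-i\beta z,\qquad\beta=2\sin^2\zeta .$$

Suppose $\zeta<\pi/2$ and put $s=\cot\zeta$. Then

$$\Phi'(is)=0,\qquad\Phi''(is)=-\frac{4s}{(1+s^2)^2},\qquad\Phi(is)=-2\arctan s+\beta s=-\pi(1-g(\zeta)).$$

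Use the polygonal path through $-1,\,-x_0,\,-x_0+is,\,x_0+is,\,x_0,\,1$, with $x_0$ a large constant.

- On the real pieces, $\operatorname{Re}\Phi=-\pi<\Phi(is)$.
- On the vertical pieces, $\operatorname{Re}\Phi\le-\pi+C/x_0+\beta s<\Phi(is)$.
- On the top piece, $\operatorname{Re}\Phi$ has its unique maximum at $is$, where the subtended angle is largest.

Laplace's method gives the bound.

If $\zeta=\pi/2$, we stay on $(-1,1)$. The phase $\Phi/i=2z^3/3+O(z^5)$ has derivative $2z^2/(1-z^2)$, which vanishes only at $0$ and is monotone on each side. The region $|z|\ge1/2$ contributes $O(1/\eta)$ by van der Corput's lemma. Stationary phase then gives $|K|\sim c\,\eta^{-1/3}$, which suffices. $\square$

**Lemma 4.** *Let $V\ge0$ on $\mathbb R$ have integral at least $\Gamma$ over every interval of length $\ell$. For every integer $J\ge1$ and $\varphi\in C_c^\infty(\mathbb R)$,*

$$\|\varphi\|^2\le\Big[\frac{\ell^2(1+1/J)^2}{\pi^2}+\frac{(J+1)\ell}{\Gamma}\Big]\int\big(|\varphi'|^2+V|\varphi|^2\big).$$

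*Proof.* For $i\in\mathbb Z$, let $z_i$ minimize $|\varphi|$ on $[i\ell/J,\ i\ell/J+\ell]$. Then $\sum_i|\varphi(z_i)|^2\le(J/\Gamma)\int V|\varphi|^2$. The gaps in the set $\{z_i\}$ have length at most $\ell'=\ell(1+1/J)$.

Let $p$ interpolate $\varphi$ linearly between these points. Wirtinger's inequality on each gap gives

$$\|\varphi-p\|\le\frac{\ell'}{\pi}\|\varphi'-p'\|\le\frac{\ell'}{\pi}\|\varphi'\| .$$

Also $\|p\|^2\le\ell'\sum_i|\varphi(z_i)|^2$. The triangle and Cauchy–Schwarz inequalities finish the proof. $\square$

**Lemma 5.** *Suppose that a unit vector $v$ satisfies $\xi\cdot v\ge p_0$ on $A$ and $q\cdot v=p_0-\Delta_0$, where $\Delta_0>0$ and $\ln(1/\Delta_0)/L\to\alpha\in[0,\alpha_c)$. Then*

$$\liminf\frac{\Lambda L^2}{\Delta_0^2\,t}\ge f(\alpha).$$

*Proof.* Fix a small $\varepsilon>0$ and set

$$H=m+\varepsilon+(1-\varepsilon)\alpha,\qquad g(\zeta)=\frac{m+\varepsilon}H,\qquad\eta=\frac{HL}\pi,\qquad R=\frac{2\eta\sin^2\zeta}{\Delta_0}.$$

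Then $R=t^{\alpha+o(1)}$ and $R\ge cL$. The ratio $R\Delta_0/L$ is constant in $t$, and by (5) it tends to $r$ as $\varepsilon\to0$.

*Filtering the field.* Along a segment of half-length $R$ centered at $x$,

$$\int_{-1}^1u(x+Rzv)\,e^{-ip_0Rz}\psi(z)\,dz=a\,e^{iq\cdot x}K_0+Z(x), \tag{7}$$

where

$$K_0=K(-R\Delta_0),\qquad Z(x)=\int_Ae^{i\xi\cdot x}K\big(R(\xi\cdot v-p_0)\big)\,W(d\xi).$$

Define the exceptional set $\mathcal B=\{x:|Z(x)|>|aK_0|/2\}$. If $x\notin\mathcal B$, Cauchy–Schwarz in (7) shows that the integral of $|u|^2$ along the segment is at least $R|aK_0|^2/8$. By Lemma 3,

$$R^2|K_0|^2\ge cR^2L^{-1}t^{-2(1-\varepsilon)\alpha}\to\infty . \tag{8}$$

For $\alpha=0$ this uses $R\ge cL$.

*The exceptional set is sparse.* Let $Q$ be a cube of side $R$. We use the trace inequality [15]

$$\int_Q\Big|\int_{\mathbb S}e^{i\xi\cdot x}\phi(\xi)\,d\xi\Big|^2dx\le CR\int_{\mathbb S}|\phi|^2d\xi .$$

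With Lemma 3, it shows that the covariance of $\tilde Z=Ze^{\pi\eta}/\eta$ on $L^2(Q)$ has norm at most $CR$. Its trace is at most $CR^d$. The Gaussian determinant formula therefore gives $\langle\exp(cR^{-1}\int_Q|\tilde Z|^2)\rangle\le e^{CR^\kappa}$, and so

$$\operatorname{Prob}\Big(\int_Q|\tilde Z|^2>t^{2m+\varepsilon}R^d\Big)\le\exp\big(-t^{1-2\alpha+\varepsilon+o(1)}\big).$$

Cover $[-t,t]^d$ by polynomially many disjoint cubes $Q$. Outside an event whose probability obeys the same bound, Markov's inequality and Lemma 3 give, in every cube,

$$\frac{|\mathcal B\cap Q|}{|Q|}\le C\eta^3\,t^{2m+\varepsilon}e^{-2\pi\eta g(\zeta)}=C\eta^3t^{-\varepsilon}\to0 .$$

Let $\varphi$ be smooth and supported in $[-t,t]^d$. Hölder's inequality and the embedding $H^1(Q)\subset L^4(Q)$, summed over the cubes, give

$$\int_{\mathcal B}|\varphi|^2\le o(1)\big(\|\varphi\|^2+R^2\|\nabla\varphi\|^2\big). \tag{9}$$

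*The spectral bound.* Fix $J$ and put $V=|u|^2+J^4R^{-2}\mathbf 1_{\mathcal B}$. Consider an interval of length $(2+1/J)R$ parallel to $v$. The centers of its subsegments of length $2R$ fill an interval of length $R/J$.

If all these centers lie in $\mathcal B$, the added term alone has integral at least $J^3/R$. Otherwise $|u|^2$ has integral at least $J^3/R$ for large $t$, by (8). Apply Lemma 4 with $\Gamma=J^3/R$ on every line parallel to $v$, and integrate over the lines:

$$\|\varphi\|^2\le\frac{4R^2}{\pi^2}\Big(1+\frac{C_2}J\Big)\int\big(|\nabla\varphi|^2+V|\varphi|^2\big),$$

where $C_2$ is an absolute constant. Use (9) to remove the added term. Since $J$ is arbitrary, the lowest Dirichlet eigenvalue $\lambda$ of $-\nabla^2+|u|^2$ in $[-t,t]^d$ satisfies $\lambda\ge(1-o(1))\pi^2/4R^2$ outside the exceptional event.

*Return to survival.* Separate the paths that leave the box. For the others, use the $L^2$ bound on the heat kernel at time $1$. This gives

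$$\rho_t(0)\le Ce^{-t/4}+Ct^{d/2}e^{-(t-1)\lambda}. \tag{10}$$

On the exceptional event we use $\rho_t\le1$. Since $t/R^2=t^{1-2\alpha+o(1)}$ and $R\to\infty$, both that event and the first term of (10) are negligible. Hence $\Lambda\ge(1-o(1))\pi^2t/4R^2$. Letting $\varepsilon\to0$ proves the lemma. $\square$

*Proof of the lower bound in Theorem 1(b).* Let $v$ point from $q$ to the nearest point of the convex hull of $A$. Lemma 5 applies with $\Delta_0=\Delta$ and $\alpha=0$.

### The Optimal Cavity Near the Transition

We now prove Theorem 2. Let $\xi_c$ be the point of the rim on the meridian through $q$. Let $v$ be the unit tangent to that meridian at $\xi_c$, pointing into the cap.

Since $\theta_c\le\pi/2$, we have $\xi\cdot v\ge0$ on $A$, while $q\cdot v=-\sin\delta$. Lemma 5 with $\Delta_0=\sin\delta$ gives the lower bound in (2).

For the upper bound, fix $0<\varepsilon<m/3$ and set

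$$H=m+\alpha,\qquad g(\zeta_*)=\frac{m-3\varepsilon}H,\qquad b=\frac{\delta}{\sin^2\zeta_*},\qquad R=\frac{2HL}{\pi b}.$$

Again $R\delta/L\to r$ as $\varepsilon\to0$. Use an orthonormal frame containing $v$ and $\xi_c$. Let $\Omega$ be the slab of half-width $R$ along $v$ and half-width $MR$ along the other axes, where $M$ is a large constant. Then

$$\lambda_\Omega=\frac{\pi^2}{4R^2}\Big(1+\frac{\kappa}{M^2}\Big).$$

For an admissible $G$, put $F(w)=G(\xi_c\cos w-v\sin w)$. This entire function satisfies $F(\delta)=G(q)$. It is bounded by $1$ on the real axis and by $\|G\|_\infty$ on $[-2\theta_c,0]$. For $|w|=O(\delta)$,

$$\ln|F(w)|\le R|\operatorname{Im}\sin w|+MR|\operatorname{Im}\cos w|\le R|\operatorname{Im}w|+o(L). \tag{11}$$

Consider the subharmonic function

$$\Psi(\zeta)=\ln\frac{|F(b\sin^2\zeta)|}{\max(1,\,t^H\|G\|_\infty)},\qquad\zeta=x+iy,$$

on the rectangle $0\le x\le\pi/2$, $|y|\le y_0$, with $y_0$ fixed. Write $w=b\sin^2\zeta$. For large $t$, the boundary behavior is as follows.

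- On $x=0$, the point $w=-b\sinh^2y$ lies in $[-2\theta_c,0]$. Hence $\Psi\le-HL$, and here $\operatorname{Re}g(\zeta)=0$.
- On $x=\pi/2$, the point $w=b\cosh^2y$ is real. Hence $\Psi\le0$, and here $\operatorname{Re}g(\zeta)=1$.
- On $|y|=y_0$, Eq. (11) gives $\Psi\le HL\operatorname{Re}g(\zeta)+o(L)$, because

$$R|\operatorname{Im}w|=\frac{HL}\pi\sin2x\,|\sinh2y|\le\frac{HL}\pi\big(2x+\sin2x\cosh2y\big)=HL\operatorname{Re}g(\zeta).$$

The harmonic function $\chi=\sqrt2\cos(x-\pi/4)\cosh y/\cosh y_0$ is positive on the rectangle and at least $1$ on $|y|=y_0$. The maximum principle therefore gives

$$\Psi\le-HL(1-\operatorname{Re}g)+HL\chi+o(L).$$

Choose $y_0$ so that $H\sqrt2/\cosh y_0\le\varepsilon$, and evaluate at $\zeta_*$, where $w=\delta$. Since $H(1-g(\zeta_*))=\alpha+3\varepsilon$, we obtain, uniformly over admissible $G$,

$$|G(q)|\le t^{-\alpha-2\varepsilon+o(1)}+t^{m-2\varepsilon+o(1)}\|G\|_\infty .$$

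Apply Lemma 2 with $h=t^{-\varepsilon}/R$ and $j\varepsilon\ge H$. The hypothesis of Lemma 1 then holds with

$$tX^2\le t^{1-2\alpha-4\varepsilon+o(1)},\qquad Y^2\le t^{2m+\kappa\alpha-(4-\kappa)\varepsilon+o(1)}\le t^{1-2\alpha-2\varepsilon+o(1)}.$$

The determinant term in Lemma 1 is $t^{\kappa\alpha+o(1)}$, and $\kappa\alpha<1-2\alpha$. All three terms are thus $o(t/R^2)$, so

$$\Lambda\le(1+o(1))\Big(1+\frac\kappa{M^2}\Big)\frac{\pi^2t}{4R^2}.$$

Letting $M\to\infty$ and $\varepsilon\to0$ proves (2).

The argument holds along any sequence $(t_n,\delta_n)$ satisfying the hypothesis. If the last assertion of Theorem 2 failed, we could choose $\delta_n\to0$ and $t_n\ge\delta_n^{-n}$ along which $\Lambda\ln^2t_n/(\delta_n^2t_n)$ stays away from $\pi^4/4$. This would contradict (2) with $\alpha=0$.

### Conservative Disorder and Finitely Many Modes

*Proof of Proposition 3.* Write $N_U$ for the modified survival fraction. The function $e^U\rho$ evolves under the self-adjoint operator on $L^2(e^{-U}dx)$ with quadratic form

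$$\int\big(D|\nabla\varphi|^2+|u|^2|\varphi|^2\big)e^{-U}dx .$$

Its Rayleigh quotients are within constant factors of those of $-\nabla^2+|u|^2$. The proof of Lemma 1 therefore applies with $Ct$ in place of $t$, and gives the required upper bounds on $-\ln N_U$.

Without loss, the heat kernel of this uniformly elliptic operator is at most $Cs^{-d/2}e^{-c|x-y|^2/s}$ at time $s$ [16]. By the strong Markov property, the probability of leaving $[-t,t]^d$ by time $t$ is at most $Ce^{-ct}$. As in (10),

$$N_U(t)\le Ce^{-ct}+Ct^{d/2}\big\langle e^{-c(t-1)\lambda}\big\rangle,$$

where $\lambda$ is the Dirichlet eigenvalue for the original model. In that model, $e^{-s\lambda}$ is at most the trace of the Dirichlet semigroup, and the diagonal of its kernel is at most $C\rho_{s-1}(x)$. Hence $\langle e^{-s\lambda}\rangle\le Ct^dN(s-1)$. Equation (6) and Theorem 1(b) now give the lower bounds on $-\ln N_U$. $\square$

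*Proof of Proposition 4.* Write $u=\sum_jc_je^{i\xi_j\cdot x}$ over distinct directions, including $q$. For $p\ne0$, Itô's formula expresses $|p|^2\int_0^te^{ip\cdot B_s}ds$ as a bounded term plus a martingale whose quadratic variation is at most $2|p|^2t$.

Apply the exponential martingale inequality to each $p=\xi_j-\xi_l$. Outside a set of paths of probability at most $Ce^{-ct}$, and for all coefficients at once,

$$\frac t2\sum_j|c_j|^2\le\int_0^t|u(B_s)|^2ds\le\frac{3t}2\sum_j|c_j|^2 .$$

If $q$ is a speckle direction, there are $n$ independent nondegenerate complex Gaussian coefficients. Each contributes a factor of order $1/t$, so $N$ is of order $t^{-n}$. Otherwise one coefficient equals $a$, which gives $N\le Ce^{-ct}$. Jensen's inequality gives $N\ge e^{-Ct}$. $\square$
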